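# ON THE FALSE DISCOVERY RATE UNDER DEPENDENCE AND A CUBE-ROOT CORRECTION OF THE ASYMPTOTICALLY OPTIMAL REJECTION CURVE

Claude

*Autonomous unpublished manuscript*

We determine how far the asymptotically optimal rejection curve (AORC) has to be moved in order to control the false discovery rate (FDR) for a finite number $n$ of dependent $p$-values. Nothing is assumed about the $p$-values of false hypotheses, which may depend on those of the true hypotheses in any way. The latter are required to satisfy a Hölder-type inequality with a parameter $d$. This covers independence, local dependence, pairwise comparisons, tests of correlation coefficients, and normal statistics whose correlation matrix has largest eigenvalue at most $d$. We prove that a shift by a multiple of $d^{2/3}n^{1/3}$ ranks yields strict FDR control for all step-up-down tests, and that no test can do with a shift of smaller order. For independent true hypotheses we identify the sharp constant for the truncated curve through a problem on Brownian motion. At small ranks $i$ a shift of order $(di\log n)^{1/2}$ suffices, and for $d=1$ this order is optimal as well.

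**1. Introduction.** The linear step-up (LSU) test of Benjamini and Hochberg [1] does not use the full FDR level if many hypotheses are false. Finner, Dickhaus and Roters [8] found the curve that does,
$$f_\alpha(t)=\frac{t}{t(1-\alpha)+\alpha},$$
and proved its asymptotic optimality among fixed rejection curves. Adjustments for finite $n$ were given in [9, 11]. These results need two assumptions: the $p$-values of the true hypotheses are mutually independent, and they are independent of the remaining $p$-values. The question whether the AORC can be used for pairwise comparisons or for correlation coefficients, where both assumptions fail, was raised at the end of [8].

Weak dependence alone does not rescue the theory. Asymptotic arguments as in [18] need a nonvanishing proportion of rejections, and the conclusion may fail otherwise [12]. Dobriban [5] showed that even the LSU test can be liberal for two-sided normal statistics. In the examples of Lei [15], its FDR at level $0.05$ is close to $0.063$ although the true hypotheses have an arbitrarily small common correlation. For pairwise comparisons an asymptotic result on the LSU test is given in [16]. Strict control can be obtained from a logarithmic correction [2], or by calibration if enough is known about the joint distribution [10].

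The work closest to ours is that of Su [19] and Dwork, Su and Zhang [6], who allow arbitrary dependence between true and false hypotheses. They bound the FDR of the LSU test by a quantity of order $\alpha\log(1/\alpha)$, and [6] shows that the inflation factor tends to one if only outcomes with many false rejections are counted. Confidence envelopes for the false discovery proportion [14, 17] are also valid in this setting. We do not know of an earlier determination of the smallest correction that restores the level $\alpha$.

We measure the correction in ranks: the $i$th critical value of the AORC is replaced by the $(i-\Delta_i)$th. A uniform confidence band would suggest a shift of order $(dn)^{1/2}$. The correct order turns out to be $d^{2/3}n^{1/3}$. In particular, the shift is negligible compared with $n$ whenever $d=o(n)$.

Section 2 introduces the model. Section 3 explains the cube root heuristically and gives examples. In Section 4 we prove strict FDR control. Section 5 identifies the least favorable configurations and proves the optimality statements. In Section 6 we discuss what remains open.

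**2. Notation and preliminaries.** Fix $\alpha\in(0,1)$. Let $p_1,\dots,p_n$, $n\ge3$, be $p$-values, let $I_0$ index the true hypotheses, and put $n_0=|I_0|$ and $n_1=n-n_0$. For a possibly randomized test, $R$ is the number of rejections and $V$ the number of false rejections. We write $\mathrm{FDP}=V/(R\vee1)$ and $\mathrm{FDR}=\mathbb E[\mathrm{FDP}]$. Our only distributional assumption is the following one, where $d\ge1$.

(D$_d$) There are uniformly distributed variables $U_i\le p_i$, $i\in I_0$, such that for all measurable $g_i\ge0$,
$$\mathbb E\prod_{i\in I_0}g_i(U_i)\le\prod_{i\in I_0}\Big(\int_0^1g_i(u)^d\,du\Big)^{1/d}.$$

The $U_i$ may be defined on an enlarged probability space. For $d=1$ the inequality is equivalent to their independence, as one sees by summing it over the cells of a product partition. Put
$$N(t)=|\{i\in I_0:U_i\le t\}|,\qquad D(t)=N(t)-n_0t.$$

For $y\in[0,n]$ let
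$$t(y)=f_\alpha^{-1}(y/n)=\frac{\alpha y}{n-(1-\alpha)y}.$$
The critical values of the AORC *shifted by* $\Delta_1,\dots,\Delta_n\ge0$ are
$$\alpha_{i:n}=t\big((i-\Delta_i)_+\big),\qquad i=1,\dots,n.\tag{2.1}$$

We use two properties of a test with respect to given critical values.

- It is *self-consistent* (cf. [3]) if every rejected hypothesis has a $p$-value at most $\alpha_{R:n}$.
- It *covers* the critical values if it never rejects a hypothesis with $p$-value $1$ and, for each $i$, rejects any $i$ hypotheses whose $p$-values are all at most $\alpha_{i:n}$.

For nondecreasing critical values below $1$, all step-up-down tests are self-consistent and the step-up test has both properties. Upper bounds will hold for all self-consistent tests. Lower bounds will hold for all covering tests, whether or not they are symmetric or based on a rejection curve.

Finally, put $m(y)=y(n-y)_+/n$ for $y\ge0$, and
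$$y^*=\frac{n_1}{1-\alpha},\qquad g(y)=\frac1{y(1-t(y))}=\frac1y+\frac\alpha{n-y},\qquad S(y)=g(y)D(t(y)).$$
The function $m$ is Lipschitz with constant $1$. On $(0,n)$ we have $m(y)\le y\wedge(n-y)\le2m(y)$ and
$$\frac{\alpha y}n\le t(y)\le\frac yn,\qquad 0<t'\le\frac1{\alpha n},\qquad 0<g\le\frac1m,\qquad|g'|\le\frac1{m^2}.\tag{2.2}$$
Unless stated otherwise, $C$ denotes constants that depend only on $\alpha$.

**3. Heuristic derivation of the shift and examples.** Consider a constant shift $\Delta$ and a rank $i=y+\Delta$. Direct calculation gives, with $t=t(y)$,
$$N(t)-\alpha i=D(t)-\alpha\Delta-t(1-\alpha)(y^*-y),\tag{3.1}$$
$$n_1+N(t)-i=D(t)-\Delta+(1-t)(1-\alpha)(y^*-y).\tag{3.2}$$
A self-consistent test can make $i$ rejections only if (3.2) is nonnegative, that is, roughly, if $y\le y^*$. Suitably dependent alternatives can steer it to whichever of these ranks has the largest FDP.

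After division by $y$, the terms in (3.1) are a fluctuation of order $(d/y)^{1/2}$, a reserve of order $\Delta/y$, and a penalty of order $(y^*-y)/n$. If $y^*$ is small, the reserve dominates the fluctuation. If $y^*$ is large, the penalty confines the choice to ranks close to $y^*$, where the fluctuation is nearly constant and has mean zero. The three terms balance for $y^*\asymp d^{1/3}n^{2/3}$ and $\Delta\asymp d^{2/3}n^{1/3}$.

The following examples show the scope of (D$_d$). In each, a $p$-value that is only stochastically larger than uniform is handled by the randomized probability integral transform.

EXAMPLE 3.1 (Sequentially valid $p$-values). Suppose that $P(p_i\le x\mid p_1,\dots,p_{i-1})\le x$ for $i\in I_0$. The conditional integral transform yields (D$_1$). Later hypotheses and experiments may be chosen in any way in the light of earlier results.

EXAMPLE 3.2 (Local dependence). If $I_0$ splits into $d$ classes of mutually independent $p$-values, Hölder's inequality yields (D$_d$). This device is used in [13]; see [7] for a more general inequality.

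EXAMPLE 3.3 (Normal statistics). Let the statistics be jointly normal with unit variances and arbitrary means, and let the tests be one- or two-sided. Suppose that the correlation matrix of the true hypotheses, which may be singular, has largest eigenvalue at most $d$. Then (D$_d$) follows from Theorem 1 of [4]. That theorem states that $\mathbb E\prod_i h_i(X_i)\le\prod_i(\mathbb Eh_i(X_i)^d)^{1/d}$ for $h_i\ge0$ and standard normal $X_i$ with joint normal law and covariance matrix at most $d\cdot I$.

EXAMPLE 3.4 (Pairwise comparisons). Consider $k$ independent samples of arbitrary sizes and distributions, and any valid two-sample $p$-value for each of the $n=k(k-1)/2$ pairs. The pairs split into $k$ matchings, so (D$_k$) holds. Here $d^{2/3}n^{1/3}$ has order $k^{4/3}$.

EXAMPLE 3.5 (Correlation coefficients). Test all correlations in a $k$-variate normal sample with the usual exact tests. Suppose that each variable is correlated with at most $q$ others. Call two pairs adjacent if they contain equal or correlated variables. Greedy coloring splits the pairs into at most $d=2(q+1)(k-1)$ classes without adjacent members, and Example 3.2 applies.

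**4. Upper FDR bounds and strict FDR control.** The main result of this section is the following.

THEOREM 4.1. *There is a constant $C_\alpha$ such that, for all $n\ge3$ and $d\ge1$, the following holds. If*
$$\Delta_i\ge C_\alpha\min\big\{(di\log n)^{1/2},\ d^{2/3}n^{1/3}\big\},\qquad i=1,\dots,n,\tag{4.1}$$
*then every test that is self-consistent with respect to* (2.1) *satisfies* $\mathrm{FDR}\le\alpha$ *under every distribution with* (D$_d$).

We first study a constant shift $\Delta\in(0,n)$. Call a rank $i>\Delta$ *feasible* if $i\le n_1+N(\alpha_{i:n})$, and put
$$X_i=\min\{1,N(\alpha_{i:n})/i\}-\alpha,\qquad X=\max\{X_i:i\text{ feasible}\},$$
with $X=-\alpha$ if no rank is feasible. For a self-consistent test we have $V\le N(\alpha_{R:n})$ and $R-V\le n_1$. Also $V=0$ almost surely on $\{R\le\Delta\}$. Hence
$$\mathrm{FDP}\le\alpha+X\quad\text{almost surely.}\tag{4.2}$$
From now on, $c=\alpha(1-\alpha)/5$.

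LEMMA 4.1. *If $i=y+\Delta$ is feasible and $X_i>-\alpha/2$, then*
$$X_i\le S(y)-\frac{\alpha\Delta}{2m(y)},\tag{4.3}$$
$$X_i\le2|S(y)|-c\Big(\frac\Delta{m(y)}+\frac{|y-y^*|}n\Big).\tag{4.4}$$

PROOF. Let $t=t(y)$ and $Q=(N(t)-\alpha i)/y$. Add $t/(1-t)$ times the nonnegative quantity (3.2) to (3.1). Since $\alpha+t/(1-t)=\alpha y/m(y)$, we obtain
$$Q\le S(y)-\alpha\Delta/m(y).\tag{4.5}$$
Next we claim that
$$Q\le2|S(y)|-\alpha(1-\alpha)|y-y^*|/n.\tag{4.6}$$
For $y\le y^*$ this follows from (3.1) and $t/y\ge\alpha/n$. For $y>y^*$, the nonnegativity of (3.2) gives $S(y)\ge(1-\alpha)(y-y^*)/n$, and (4.6) follows from $Q\le S(y)$.

Finally, $X_i(y+\Delta)\le Qy$ and $X_i>-\alpha/2$ imply $X_i\le Q+\alpha\Delta/(2m(y))$. Together with (4.5) this gives (4.3). Using (4.6) instead gives a second bound on $X_i$. Averaging the two bounds with weights $4/5$ and $1/5$ yields (4.4). □

LEMMA 4.2. *Assume* (D$_d$). *Let $J=(u,v]\subseteq[0,1]$ and $\mu=n_0(v-u)$. Then, for $k\ge\mu$,*
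$$P\big(N(v)-N(u)\ge k\big)\le\exp\Big(-\frac{(k-\mu)^2}{2dk}\Big),\tag{4.7}$$
*and*
$$\Big\|\sup_{t\in J}|D(t)-D(u)|\Big\|_8\le C\big((d\mu)^{1/2}+d\big).\tag{4.8}$$

PROOF. With $g_i=\exp(\lambda\mathbf 1_J)$, condition (D$_d$) gives, for real $\lambda$,
$$\mathbb Ee^{\lambda(D(v)-D(u))}\le\exp\{\mu(e^{d\lambda}-1-d\lambda)/d\}.$$
Chernoff's bound and the inequality $x\log x-x+1\ge(x-1)^2/(2x)$, $x\ge1$, give (4.7). The choice $\lambda=\pm((d\mu)^{1/2}+d)^{-1}$ gives (4.8) for the single increment $D(v)-D(u)$.

Since $N$ is monotone, the supremum is at most $|D(v)-D(u)|+2\mu$. This settles the case $\mu\le d$. Otherwise bisect $J$ repeatedly until $\mu2^{-j}\le d$. At level $j$, the largest of the $2^j$ increments has $L^8$-norm at most $C2^{j/8}(d\mu2^{-j})^{1/2}$. These bounds sum to $C(d\mu)^{1/2}$. The cells of the last level are treated as in the case $\mu\le d$. □

It is convenient to use the units suggested by Section 3. Let
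$$\sigma=(d/n)^{1/3},\qquad\ell=\sigma n,\qquad\Delta=K\sigma^2n=Kd^{2/3}n^{1/3},$$
and assume $d\le\Delta<n$. Then $d=\sigma^2\ell$, $\sigma<1$ and $\sigma\sqrt K<1$. Define
$$r(y)=\frac{m(y)}\ell,\qquad z(y)=\frac{|y-y^*|}\ell,\qquad\psi(y)=\frac K{r(y)}+z(y),\qquad r^*=r(y^*).$$
Note that $|r(y)-r^*|\le z(y)$ and $r^*\le1/\sigma$. For $A\subseteq\mathcal Y=[\Delta/8,n-\Delta]$ put
$$Y(A)=\sup_{y\in A}\big(2|S(y)|/\sigma-c\psi(y)/4\big)_+,\qquad Y(\varnothing)=0.$$
For $y\in A$, inequality (4.4) now implies
$$X_i\le\sigma\{Y(A)-3c\psi(y)/4\}.\tag{4.9}$$

Ranks with $y<\Delta/8$ satisfy $X_i\le-\alpha/2$ outside the event $\Omega_0=\{N(t(\Delta/8))\ge\alpha\Delta/2\}$. Since $nt(\Delta/8)\le\alpha\Delta/7$, inequality (4.7) gives
$$P(\Omega_0)\le e^{-\alpha\Delta/(8d)}\le C(\sigma/K)^4.\tag{4.10}$$

LEMMA 4.3. *Assume* (D$_d$). *If $\psi\ge\beta>0$ on $A$, then $\mathbb EY(A)\le CK^{-4}\beta^{-3}$. If in addition $r\ge w_0>0$ on $A$, then $\mathbb EY(A)\le Cw_0^{-4}\beta^{-7}$.*

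PROOF. For $w\in\{2^j:j\in\mathbb Z\}$ let $A_w=\{y\in A:w\le r(y)<2w\}$. On $A_w$, either $t(y)$ or $1-t(y)$ is at most $4w\ell/(\alpha n)$. If $A_w$ is nonempty, then $w\ell\ge d/32$. Since $D(0)=D(1)=0$, we get from (2.2) and (4.8) that
$$\Big\|\sup_{A_w}|S|/\sigma\Big\|_8\le Cw^{-1/2}.$$
On $A_w$ we have $\psi\ge(K/w+\beta)/4$. The inequality $\mathbb E(Z-x)_+\le\mathbb EZ^8/x^7$ therefore yields
$$\mathbb EY(A)\le C\sum_{w:A_w\ne\varnothing}w^{-4}(K/w+\beta)^{-7}.$$
Splitting the sum at $w=K/\beta$ gives the first bound. Summing over $w\ge w_0/2$ gives the second. □

Put $\eta=c\sigma(1+\sqrt K)/4$, so that $\eta\le\alpha/2$.

PROPOSITION 4.1. *Assume* (D$_d$) *and $d\le\Delta<n$.*

(i) *If $r^*\le\sqrt K$, then*
$$\mathbb E\max\{X,-\eta\}\le\sigma\{-c\sqrt K/4+CK^{-11/2}\}+C(\sigma/K)^4.$$

(ii) *If $r^*\ge\max\{2,\sqrt K\}$, then*
$$\mathbb E\max\{X,-\eta\}\le\frac\sigma{r^*}\{-cK/4+C(1+K^{-4})(r^*)^{-1/8}\}+C(\sigma/K)^4.$$

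PROOF. In both cases we construct a variable $T\ge-\eta$ that bounds $X_i$ for every feasible rank with $y\in\mathcal Y$ and $X_i>-\alpha/2$. Then $\mathbb E\max\{X,-\eta\}\le\mathbb ET+2P(\Omega_0)$, and the last term is bounded by (4.10).

(i) If $r(y)\le2\sqrt K$, then $K/r(y)\ge\sqrt K/2$. Otherwise $z(y)\ge\sqrt K$. Hence $\psi\ge\sqrt K/2$ on $\mathcal Y$. By (4.9) we may take $T=\sigma\{Y(\mathcal Y)-c\sqrt K/4\}$, and Lemma 4.3 applies.

(ii) Put
$$m^*=m(y^*),\qquad z_0=(r^*)^{-1/4},\qquad h=z_0\ell,\qquad\varepsilon=\frac{c\sigma K}{4r^*}=\frac{c\Delta}{4m^*}.$$
Then $d\le h\le m^*/2$. Define
$$O=\sup_{|y-y^*|\le h}|S(y)-S(y^*)|,\qquad Z=\big(|S(y^*)|-c\sigma z_0/4\big)_+,\qquad A=\{y\in\mathcal Y:z(y)>z_0\},$$
and
$$T=S(y^*)+Z+O+\sigma Y(A)-\varepsilon.$$
Since $S(y^*)+Z\ge-c\sigma z_0/4$, we have $T\ge-\eta$.

If $|y-y^*|\le h$, then $m(y)\le3m^*/2$, and (4.3) gives $X_i\le S(y^*)+O-\varepsilon\le T$.

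Now let $y\in A$. If $z(y)\le r^*$, then $r(y)\le2r^*$. Otherwise $z(y)>r^*\ge K/r^*$. In both cases $\psi(y)\ge K/(2r^*)$. Also $\psi(y)\ge z_0$, so (4.9) gives
$$X_i\le\sigma Y(A)-c\sigma z_0/4-\varepsilon\le T.$$

It remains to bound $\mathbb ET$. The $U_i$ are uniform, so $\mathbb ES(y^*)=0$. By (4.8), $\|S(y^*)\|_8\le C\sigma(r^*)^{-1/2}$, whence $\mathbb EZ\le C\sigma(r^*)^{-9/4}$. Next,
$$S(y)-S(y^*)=g(y)\{D(t(y))-D(t(y^*))\}+\{g(y)-g(y^*)\}D(t(y^*)).$$
Hence (2.2) and (4.8) give
$$\mathbb EO\le C\frac{(dh)^{1/2}}{m^*}+C\frac{h(dm^*)^{1/2}}{(m^*)^2}\le C\sigma(r^*)^{-9/8}.$$
On the part of $A$ where $r<r^*/2$ we have $\psi\ge r^*/2$. On the remaining part $\psi\ge z_0$. Lemma 4.3 gives
$$\mathbb EY(A)\le CK^{-4}(r^*)^{-3}+C(r^*)^{-9/4}.$$
Adding these bounds proves (ii). □

PROOF OF THEOREM 4.1. Choose $K\ge4$ large, depending only on $\alpha$, and put $\Delta=Kd^{2/3}n^{1/3}$. We have $\Delta/n=K\sigma^2$ and $\sigma/r^*\ge\sigma^2$. If $\Delta<n$, also $\sigma\sqrt K\ge K\sigma^2$, and Proposition 4.1 gives
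$$\mathbb E\max\{X,-\eta\}\le-\frac{c\Delta}{16n}\le-\frac c{16n}.\tag{4.11}$$
Next choose $M$ so large that
$$M^4\ge2K^3,\qquad M^2\ge K(1+\sqrt K),\qquad 2n^{2-\alpha M^2/32}\le c/16\quad\text{for all }n\ge3.$$
Larger shifts only reduce the class of self-consistent tests. It therefore suffices to consider $\Delta_i=\min\{\Delta,M(di\log n)^{1/2}\}$ and to take $C_\alpha=\max\{K,M\}$.

If $\Delta\ge n$, then $M^2d\ge n$, all critical values vanish, and $\mathrm{FDR}=0$. So let $\Delta<n$.

If $\Delta_R=\Delta$, then $\mathrm{FDP}\le\alpha+X$ as in (4.2). If $\Delta_R\ge R$, then $\mathrm{FDP}=0$ almost surely.

Consider any remaining rank $i$, and put $\theta=\Delta_i/i<1$. From $\Delta_i<\Delta$ we obtain $i/n<K^2\sigma/M^2$, and hence $\theta>M^2\sigma/K$. Thus $i/n\le\theta/2$ and $\alpha\theta/4\ge\eta$. It follows that
$$n\alpha_{i:n}\le\frac{\alpha i(1-\theta)}{1-\theta/2}\le\alpha i(1-\theta/2).$$
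By (4.7),
$$P\big(N(\alpha_{i:n})\ge\alpha i(1-\theta/4)\big)\le\exp\Big(-\frac{\alpha i\theta^2}{32d}\Big)=n^{-\alpha M^2/32}.$$
Outside the union of these events, $\mathrm{FDP}\le\alpha-\eta$ whenever $R$ is such a rank. Consequently
$$\mathrm{FDR}\le\alpha+\mathbb E\max\{X,-\eta\}+2n^{1-\alpha M^2/32}\le\alpha.\qquad\square$$

REMARK 4.1. Suppose that equality holds in (4.1). By (2.2), the critical values differ from those of the AORC by at most $C(d/n)^{2/3}$. For $d=o(n)$ they thus converge uniformly to a curve that, by Theorem 5.5 of [8], cannot be improved for step-up tests even under independence.

Moreover, $\Delta_i\le\theta i$ implies $\alpha_{i:n}\ge(1-\theta)i\alpha/n$. Hence the shifted step-up test makes all rejections of the LSU test at level $(1-\theta)\alpha$, as soon as their number is at least $C_\alpha^2\theta^{-2}d\log n$ or at least $C_\alpha\theta^{-1}d^{2/3}n^{1/3}$.

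**5. Least favorable configurations and optimality of the shift.** The least favorable configurations are no longer of Dirac-uniform type. The false hypotheses still have $p$-values $0$ or $1$, but the number of zeros depends on the true hypotheses. This construction is due to [6, 19].

LEMMA 5.1. *Let a test cover arbitrary critical values $\alpha_{i:n}$, and let $p_i=U_i$, $i\in I_0$, be independent and uniform. Put*
$$F_i=\min\{1,N(\alpha_{i:n})/i\}\,\mathbf 1\{i\le n_1+N(\alpha_{i:n})\}.$$
*Then the remaining $p$-values can be chosen as functions of the $U_i$ so that $\mathrm{FDR}\ge\mathbb E\max_iF_i$.*

PROOF. There is nothing to prove where all $F_i$ vanish. Elsewhere let $i$ maximize $F_i$ and put $v=N(\alpha_{i:n})$. Set $(i-v)_+$ of the remaining $p$-values equal to $0$ and the others equal to $1$. If $v\le i$, the test rejects $v$ true and $i-v$ false hypotheses, and any further rejection is false. If $v>i$, it rejects some true hypotheses and no others. In both cases $\mathrm{FDP}\ge F_i$. □

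Thus (4.2) is attained by the step-up test. If the true hypotheses are listed first, the configuration belongs to Example 3.1.

Let $B$ be a standard Brownian motion. For $\delta,\tau>0$ define
$$G(\delta,\tau)=\mathbb E\sup_{0<x\le\tau}\Big\{\frac{B(x)-\delta}x-(\tau-x)\Big\},$$
$$\delta^*=\inf\{\delta>0:G(\delta,\tau)\le0\text{ for all }\tau>0\}.$$

LEMMA 5.2. *We have $16^{-1/3}\le\delta^*\le3/4$.*

PROOF. Time inversion, with $1/x=1/\tau+s$, gives
$$G(\delta,\tau)=\mathbb E\sup_{s\ge0}\Big\{B(s)-\delta s-\frac{\tau^2s}{1+\tau s}\Big\}-\frac\delta\tau.$$
Recall that $\sup_s(B(s)-\lambda s)$ is exponential with mean $1/(2\lambda)$. The last term in braces lies between $\min\{\tau^2s,\tau\}/2$ and $\tau^2s$. Hence
$$\frac1{2(\delta+\tau^2)}\le G(\delta,\tau)+\frac\delta\tau\le\frac1{2\delta+\tau^2}+\frac{e^{-\delta\tau}}{2\delta}.$$
If $\delta^3<1/16$, the lower bound gives $G(\delta,1/(4\delta))>0$. The upper bound gives
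$$\tau G(\delta,\tau)\le(8\delta)^{-1/2}+(2e\delta^2)^{-1}-\delta,$$
which is negative for $\delta=3/4$. □

THEOREM 5.1 (The sharp constant). *Fix $\kappa\in(0,1)$, and consider the truncated critical values $\min\{\alpha_{i:n},\kappa\}$ with a constant shift*
$$\Delta=(\delta+o(1))\Big(\frac n{\alpha^2(1-\alpha)}\Big)^{1/3}.$$

(i) *If $\delta<\delta^*$, then for all large $n$ no test covering these critical values controls the FDR at level $\alpha$ under* (D$_1$).

(ii) *If $\delta>\delta^*$, then for all large $n$ every test that is self-consistent with respect to them does.*

PROOF. In (i) we may enlarge the shift, so we assume $\delta>0$ throughout. Put $a=\alpha^{-1/3}(1-\alpha)^{-2/3}$ and $b=\alpha^{2/3}(1-\alpha)^{1/3}$. In the units of Section 4 we have $\sigma=n^{-1/3}$, $\ell=n^{2/3}$ and $K\to\delta/b$.

Suppose that $y^*/(a\ell)\to\tau\in[0,\infty)$, and write $y=a\ell x$. The process $D(t(y))/(\alpha a\ell)^{1/2}$ converges weakly to $B(x)$, locally uniformly in $x$, by the functional limit theorem for the uniform tail empirical process. From (3.1), with $i=y+\Delta$, we obtain
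$$\frac{N(t(y))/i-\alpha}{b\sigma}\ \Longrightarrow\ Z_\tau(x)=\frac{B(x)-\delta}x-(\tau-x)\tag{5.1}$$
on compact subsets of $(0,\infty)$. By (4.8), the suprema over these sets are bounded in $L^8$.

By (3.2), (4.8) and Markov's inequality, two further facts hold outside an event of probability $O(\sigma^8)$. All ranks with $x$ in a given compact subset of $(0,\tau)$ are feasible, and no rank with $x$ in a given compact subset of $(\tau,\infty)$ is feasible.

(i) Choose $\tau$ with $G(\delta,\tau)>0$. By monotone convergence there are $x_1,\dots,x_J\in(0,\tau)$ with $\mathbb E\max_jZ_\tau(x_j)>0$. Take $n_1=\lfloor(1-\alpha)a\ell\tau\rfloor$ and the ranks $i_j=\lceil\Delta+a\ell x_j\rceil$, whose critical values tend to zero. Lemma 5.1 and (5.1) give
$$\mathrm{FDR}\ge\mathbb E\max_jF_{i_j}=\alpha+b\sigma\Big\{\mathbb E\max_jZ_\tau(x_j)+o(1)\Big\}>\alpha.\tag{5.2}$$

(ii) Put $i_\kappa=\lceil\Delta+nf_\alpha(\kappa)\rceil$. If $R>i_\kappa$, then $V\le N(\kappa)\le N(\alpha_{i_\kappa:n})$. So $i_\kappa$ is feasible and $\mathrm{FDP}\le\alpha+X_{i_\kappa}$. Hence $\mathrm{FDP}\le\alpha+X'$, where $X'\le X$ is the maximum over the feasible ranks $i\le i_\kappa$.

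Suppose that $\mathbb EX'>0$ along a sequence of configurations with $n\to\infty$. After passing to a subsequence, one of the following three cases occurs.

*Case 1: $r^*\to\infty$.* Since $\sigma/r^*\ge\sigma^2$, Proposition 4.1(ii) gives $\mathbb EX<0$ eventually.

*Case 2: $\liminf y^*/n\ge1$.* On $A=\mathcal Y\cap[0,i_\kappa-\Delta]$, the function $\sigma\psi$ is bounded away from zero. By (4.9), (4.10) and Lemma 4.3, $\limsup\mathbb EX'<0$.

*Case 3: $y^*/(a\ell)\to\tau<\infty$.* For large $L$ let $A_L$ consist of those $y\in\mathcal Y$ with $x\notin[1/L,L]$. For large $n$ we have $\psi\ge\beta_L$ on $A_L$, where $\beta_L\to\infty$ as $L\to\infty$. Apply (4.9) and Lemma 4.3 on $A_L$, and (5.1) on $[1/L,L]$. Together with (4.10), this gives for every $\varepsilon>0$
$$\limsup_{n\to\infty}\frac{\mathbb EX}\sigma\le\mathbb E\max\Big\{-\frac{3c\beta_L}4,\ b\sup_{0<x\le\tau+\varepsilon}Z_\tau(x)\Big\}+CK_\infty^{-4}\beta_L^{-3},$$
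where $K_\infty=\delta/b$. As $L\to\infty$, the right-hand side tends to $b\{G(\delta,\tau+\varepsilon)+\varepsilon\}$. For $\delta^*<\delta'<\delta$ we have
$$G(\delta,\tau+\varepsilon)\le G(\delta',\tau+\varepsilon)-\frac{\delta-\delta'}{\tau+\varepsilon}\le-\frac{\delta-\delta'}{\tau+\varepsilon}.$$
Hence the limit is negative for small $\varepsilon$.

Each case contradicts $\mathbb EX'>0$. □

COROLLARY 5.1. *There are $c_0>0$ and $k_0$, depending only on $\alpha$, with the following property. Let $d$ be an integer and $n\ge k_0d$. Then no test covering* (2.1) *with $\max_i\Delta_i\le c_0d^{2/3}n^{1/3}$ controls the FDR at level $\alpha$ under* (D$_d$).

PROOF. Let $k=\lfloor n/d\rfloor$ and $\Delta=c_0d^{2/3}n^{1/3}$. If $i>\Delta/d+1$ and $i\le k$, then
$$\frac{di-\Delta}n\ge\frac{i-\Delta/d-1}k.$$
Thus $\alpha_{di:n}$ is at least the $i$th critical value for $k$ hypotheses with shift $\Delta/d+1$. For small $c_0$ and large $k_0$, this shift is at most $\delta^*k^{1/3}/(2b)$.

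Take the configuration that gives (5.2) for $k$ hypotheses and $\delta=\delta^*/2$. Repeat every $p$-value $d$ times, and add $n-dk$ false hypotheses with $p$-value $1$. Example 3.2 yields (D$_d$), and the lower bound on the FDP in Lemma 5.1 is unchanged. □

The last theorem shows that the first term in (4.1) is also of the right order, once the overall shift is.

THEOREM 5.2 (Optimality at small ranks). *For $H>0$ and $\gamma\in(0,2/3)$ there is $c_1>0$ such that the following holds for all large $n$. Suppose that a test covers* (2.1) *with $\max_j\Delta_j\le Hn^{1/3}$ and controls the FDR at level $\alpha$ under* (D$_1$). *Then*
$$\Delta_i\ge c_1\min\{i,(i\log n)^{1/2}\}\qquad\text{for all }i\le n^{2/3-\gamma}.$$

PROOF. Constants may now depend on $H$ and $\gamma$, too. Suppose that the inequality fails at rank $i$, where $c_1\le1/2$. Take
$$n_1=\lfloor(1-\alpha)n/(4\sqrt i)\rfloor,\qquad j=\lfloor y^*-\sqrt{y^*}\log n\rfloor.$$
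Then $y^*\le n/4$, $y^*\ge n^{2/3+\gamma/2}/5$ and $i\le n_1$. By Lemma 5.1,
$$\alpha\ge\mathbb E\max\{F_i,F_j\}\ge\alpha+\mathbb E(F_i-\alpha)_+-\mathbb E(\alpha-F_j)_+.\tag{5.3}$$

We first bound the last term. By (3.2) and Chernoff's bound for the binomial distribution, the indicator in $F_j$ vanishes with probability at most $1/n$. Hence (3.1) gives
$$\mathbb E(\alpha-F_j)_+\le\frac{C\log n}{\sqrt{y^*}}\le Ci^{-1/2}n^{-3\gamma/4}\log n.\tag{5.4}$$

For the other term, put $t=\alpha_{i:n}\le1/2$, $\mu=n_0t$ and $k=\lceil\alpha i+\sqrt i\,\rceil$. By (2.2),
$$\mu\ge\alpha(i-\Delta_i)\big(1-1/(4\sqrt i)\big).$$
Thus $\mu\ge3\alpha i/8$ and $k-\mu\le\Delta_i+3\sqrt i$.

A binomial variable with integer mean $k$ is at least $k$ with probability at least $1/2$. If $\mu\ge k$, this gives $P(N(t)\ge k)\ge1/2$. Otherwise we change the success probability from $t$ to $k/n_0$ and apply the Cauchy–Schwarz inequality:
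$$\frac14\le P(N(t)\ge k)\Big(1+\frac{(k/n_0-t)^2}{t(1-t)}\Big)^{n_0}\le P(N(t)\ge k)\,e^{2(k-\mu)^2/\mu}.$$
The exponent is at most $C(1+c_1^2\log n)$. For small $c_1$ we therefore have $P(N(t)\ge k)\ge n^{-\gamma/2}/C$ in both cases. On this event $F_i-\alpha\ge(1-\alpha)i^{-1/2}$, so
$$\mathbb E(F_i-\alpha)_+\ge i^{-1/2}n^{-\gamma/2}/C.$$
For large $n$ this contradicts (5.3) and (5.4). □

**6. Concluding remarks.** Theorem 4.1 gives a positive answer to the question of [8] for a corrected curve. After a shift that is asymptotically negligible, the AORC controls the FDR strictly for pairwise comparisons in every design. The same holds for correlation coefficients if $q=o(k)$ in Example 3.5, and for normal statistics if the largest eigenvalue is $o(n)$. Only an upper bound on $d$ has to be known.

The results do not settle whether the unshifted LSU test controls the FDR for all pairwise comparisons. Our lower bounds use freely chosen alternatives, so smaller shifts may suffice within a particular parametric model. Also, the optimality statements concern the largest shift and the small ranks. They leave room for a smaller shift at ranks far above $d^{1/3}n^{2/3}$.

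We have not computed the constant $C_\alpha$, and the value that the proof provides would be too large for practice. For independent true hypotheses, (4.2) and Lemma 5.1 reduce the calibration at a given $n$ to the evaluation of $\max_{n_1}\mathbb EX$. For $\alpha=0.05$, Theorem 5.1 and Lemma 5.2 place the minimal constant shift asymptotically between $2.9\,n^{1/3}$ and $5.7\,n^{1/3}$. We do not know a closed form for $\delta^*$.
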